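\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{F-purity in rings of invariants of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, $V$ a vector
space of dimension $n$ over $K$, and $G$ a finite subgroup of $GL(V)$, acting on
the polynomial ring $R=K[V]$. If $p$ does not divide $|G|$, then $R^G$ is
F--regular and in particular F--pure. M.~Hochster and C.~Huneke observed that
F--purity persists in every characteristic when $G$ permutes the variables,
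\cite[page 77]{HH}, and M.~Hashimoto and A.~K.~Singh extended this to monomial
actions, \cite{HS}. In the other direction, Singh proved that the invariants of
the symplectic group $Sp_{2m}(\F_q)$ are not F--pure if $m=2$, or if $m\ge3$ and
$q\ge 4m-4$, \cite{Singh}. More examples are given in \cite{HS}, and others come
from T.~Yasuda's work on log canonical $\Z/p$--quotients, \cite{Yasuda}.
F--regularity is better understood. A.~Broer showed that the invariants of an
irreducible reflection group are F--regular only if they form a polynomial ring,
\cite{Broer}, and Y.~Chen has recently proved the same for $p$--groups,
\cite{Chen}. We know of no earlier criterion of this kind for F--purity.

\medskip

We shall remove the restriction on $q$ from Singh's theorem, and go on to
determine \emph{all completely reducible finite groups} $G$ for which $R^G$ is
F--pure. The starting point is a converse to the observation of Hochster and
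Huneke which requires no complete reducibility: \emph{if $G$ contains no
pseudo--reflections, then $R^G$ is F--pure if and only if a Sylow $p$--subgroup
of $G$ permutes a basis of $V$}, Theorem~\ref{T:small}. We deduce this from the
fact that a finite $p$--group acting on a perfect $K$--algebra always permutes a
basis.

\medskip

The second part of the paper concerns groups generated by pseudo--reflections.
We prove that \emph{exactly three irreducible reflection groups have a ring of
invariants which is F--pure but not polynomial}, Theorem~\ref{T:refl}. They are
$S_6$ in dimension $4$ and characteristic $3$, and $O_6^-(\F_2)$ and
$3.U_4(3).2_2$ in dimension $6$ and characteristic $2$. The two parts are combined
in Theorem~\ref{T:main}, which covers every finite group whose reflection
subgroup is completely reducible. Theorems~\ref{T:refl} and~\ref{T:main} use the
classification of irreducible reflection groups and the work of G.~Kemper and
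G.~Malle, \cite{KM}. We follow them and Broer in passing to pointwise
stabilizers, and most of the stabilizers we use appear in their papers.
Theorem~\ref{T:small} and the results on symplectic and unitary groups do not
depend on any classification.

\section{F--purity and Frobenius splittings}

An additive map $\phi:S\to S$ is {\it $p^{-1}$--linear}\/ if
$\phi(a^pb)=a\phi(b)$ for all $a,b$, and is a {\it splitting}\/ if moreover
$\phi(1)=1$. A ring essentially of finite type over $K$ is F--pure exactly when it
has a splitting. We use the following standard facts, see \cite{BK, Fedder, ST}.

F--purity is a local property, it ascends and descends along \'etale local maps,
and for a positively graded ring it may be tested at the homogeneous maximal
ideal. A $p^{-1}$--linear map extends uniquely along an \'etale map. In the case
of a finite separable field extension, the extended map commutes with the trace
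and with all automorphisms over the smaller field.

For a polynomial ring $T=K[z_1,\dots,z_m]$, let $\Phi_T$ be the $p^{-1}$--linear
map which sends $(z_1\dotsm z_m)^{p-1}$ to $1$ and kills the other monomials with
exponents less than $p$. Every $p^{-1}$--linear map on $T$ is $\Phi_T(f\cdot{})$
for a unique $f\in T$. The map $\Phi_T$ is the Cartier operator written in terms
of $dz_1\wedge\dots\wedge dz_m$, so it commutes with the $K$--automorphisms of a
finite separable extension of $\Frac T$ which preserve this form. By
\cite{Fedder}, the $p^{-1}$--linear maps on $T/(F)$ are those induced by the maps
$\Phi_T(F^{p-1}f\cdot{})$. Hence a positively graded hypersurface $T/(F)$ is
F--pure if and only if $F^{p-1}\notin(z_1^p,\dots,z_m^p)$, {\it Fedder's
criterion}.

\medskip

An element $g\in GL(V)$ is a {\it pseudo--reflection}\/ if $g-1$ has rank one, and
a {\it reflection group}\/ is a finite group generated by such elements. We write
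$G_v$ for the stabilizer of a vector $v$, and $G_U$ for the pointwise stabilizer
of a subspace $U$. The next lemma is an instance of a familiar principle, see
\cite{Kemper}.

\begin{lem}\label{L:stab}
The ring $R^G$ is F--pure (respectively regular) at the image of $v\in V$ if and
only if $R^{G_v}$ is F--pure (respectively a polynomial ring). If $R^G$ is
F--pure, so is $R^{G_U}$ for every subspace $U$.
\end{lem}

\begin{proof}
The map $V/G_v\to V/G$ is \'etale at the image of $v$. Translation by $v$ commutes
with $G_v$, and so identifies the local rings of $V/G_v$ at the images of $0$ and
$v$. Lastly, $G_U=G_v$ for a general $v\in U$.
\end{proof}

\begin{lem}\label{L:lift}
Let $W$ be the subgroup generated by the pseudo--reflections of $G$. Then $R^G$ is
F--pure if and only if $R^W$ has a splitting which commutes with $G$.
\end{lem}

\begin{proof}
Such a splitting restricts to $R^G$. Conversely, a splitting of $R^G$ extends to
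$\Frac R^W$, where it commutes with $G$. The inertia groups of the height one
primes of $R$ lie in $W$, so $R^G\to R^W$ is \'etale in codimension one. The
extension therefore preserves the localizations of the normal ring $R^W$ at its
height one primes, and hence preserves $R^W$.
\end{proof}

If a splitting $\phi$ of a ring on which $G$ acts commutes with a Sylow
$p$--subgroup $P$, then $[G:P]^{-1}\sum_{g\in G/P}g\phi g^{-1}$ is a splitting
which commutes with $G$. We shall use this without further comment.

\begin{lem}\label{L:hyp}
Let $f_1,\dots,f_n$ be a homogeneous system of parameters for $R^G$ with
$\prod\deg f_i=m|G|$. Suppose a homogeneous invariant $\xi$ satisfies a homogeneous
equation $F(f_1,\dots,f_n,\xi)=0$ which is monic of degree $m$ in $\xi$. If the
hypersurface defined by $F$ is nonsingular in codimension one, then its
coordinate ring is $R^G$.
\end{lem}

\begin{proof}
The coordinate ring is normal and positively graded, so it is a domain, and it
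equals $K[f_1,\dots,f_n,\xi]$ by dimension. As $\Frac R$ has degree $\prod\deg f_i$
over $K(f_1,\dots,f_n)$, it has degree $|G|$ over $K(f_1,\dots,f_n,\xi)$. Thus
$R^G$ is an integral birational extension of a normal ring.
\end{proof}

\section{Groups without pseudo--reflections}

A ring is {\it perfect}\/ if its Frobenius map is bijective. An ideal of a perfect
ring is radical exactly when it is closed under $p\,$th roots. Consequently sums
of radical ideals are radical, and the quotient by a radical ideal is perfect.
The relation between traces and inertia groups in the next proof is well known
from the study of transfer ideals, see \cite{Fleischmann}.

\begin{thm}\label{T:perfect}
Let a finite $p$--group $P$ act on a perfect $K$--algebra $T$ by $K$--algebra
automorphisms. Then $P$ permutes a $K$--basis of $T$.
\end{thm}

\begin{proof}
If $H\le P$ and $J$ is an $H$--stable radical ideal, then
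\begin{equation}\label{E:onto}
T^H\longrightarrow (T/J)^H\quad\text{is surjective,}
\end{equation}
since an invariant class $t+J$ contains $(\prod_{h\in H}ht)^{1/|H|}$.

The inertia group of a prime $\fq$ consists of those $g\in P$ with $gt-t\in\fq$ for
all $t\in T$. Let $Z_H$ be the closed set of primes whose inertia group contains
$H$. We use induction on the number of subgroups which occur as inertia groups,
starting with $T=0$. Let $Q$ be minimal among these subgroups. Let $Z$ be the
union of the $Z_H$, where $H$ runs over the inertia groups not conjugate to $Q$,
and let $J$ be the radical ideal of $Z$. By minimality, a prime lies outside $Z$
exactly when its inertia group is conjugate to $Q$. So by induction $P$ permutes
a basis of $T/J$. By \eqref{E:onto} each basis element lifts to an element fixed by
its stabilizer, and therefore $T\cong J\oplus T/J$ as $KP$--modules.

The complement of $Z$ is the disjoint union of the sets $O_{Q'}=Z_{Q'}\setminus Z$
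for the conjugates $Q'$ of $Q$. These are finitely many and relatively closed, so
they are open. Let $J_{Q'}$ be the radical ideal of the complement of $O_{Q'}$.
The sum of the $J_{Q'}$ is a radical ideal defining $Z$, so it equals $J$. The sum
is direct, since $T$ is reduced and the $O_{Q'}$ are disjoint. Hence $J$ is induced
from the module $J_Q$ over the normalizer $N$ of $Q$. For $g\in Q$ and $t\in J_Q$,
the element $gt-t$ lies in every prime, so $Q$ acts trivially on $J_Q$. It now
suffices to show that $J_Q$ is free over $K\Gamma$, where $\Gamma=N/Q$.

Let $\Tr=\sum_{\gamma\in\Gamma}\gamma:T^Q\to T^N$. Its image $\mathfrak b$ is closed
under $p\,$th roots, so is a radical ideal of $T^N$. Let $\fq\in O_Q$. The radical
ideal $\mathfrak a$ of $Z_Q$ is $N$--stable and lies in $\fq$, and
$T=T^Q+\mathfrak a$ by \eqref{E:onto}. Since the inertia group of $\fq$ is $Q$, the
homomorphisms $T^Q\to T/\fq$ given by $s\mapsto\gamma s$, for $\gamma\in\Gamma$, are
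distinct. By the independence of characters, $\mathfrak b\not\subseteq\fq$.

Now let $t\in J_Q^\Gamma$. A prime of $T^N$ containing $\mathfrak b$ lies under a prime
of $T$ outside $O_Q$, and so contains $t$. Thus $t^{1/p}=\Tr(s)$ for some
$s\in T^Q$, and $t=\Tr(st^{(p-1)/p})$ belongs to $\Tr(J_Q)$. We may therefore choose
elements of $J_Q$ whose traces form a basis of $J_Q^\Gamma$. They define a map from a
free $K\Gamma$--module to $J_Q$ which is bijective on invariants. Every nonzero
$K\Gamma$--module has nonzero invariants, so this map is injective. It splits since
free $K\Gamma$--modules are injective, and the complement, having no invariants,
is zero.
\end{proof}

\begin{cor}\label{C:perm}
Let a finite $p$--group $P$ act by graded $K$--automorphisms on a finitely generated
positively graded $K$--algebra $S$. If $S$ has a splitting $\phi$ commuting with
$P$, then $P$ permutes a basis of each graded component $S_d$.
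\end{cor}

\begin{proof}
Let $T=\bigcup_e S^{1/p^e}$. The rule $t\mapsto\phi^e(t^{p^e})$, for $e\gg0$, defines
a $KP$--linear retraction $T\to S$. By Theorem~\ref{T:perfect}, $S_d$ is a direct
summand of a permutation module, and hence of a finite dimensional one. A
transitive permutation module for $P$ has a one dimensional fixed space and so is
indecomposable. The Krull--Schmidt theorem completes the proof.
\end{proof}

\begin{thm}\label{T:small}
Suppose $G$ contains no pseudo--reflections. Then $R^G$ is F--pure if and only if a
Sylow $p$--subgroup of $G$ permutes a basis of $V$.
\end{thm}

\begin{proof}
If $R^G$ is F--pure, apply Lemma~\ref{L:lift} and Corollary~\ref{C:perm} to
$R_1=V^*$. Conversely, if a Sylow subgroup permutes the variables
$X_1,\dots,X_n$, it commutes with the splitting
$\Phi_R((X_1\dotsm X_n)^{p-1}\cdot{})$.
\end{proof}

\begin{rem}
For an arbitrary $G$ and $m\ge2$, it follows that the ring of vector invariants
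$K[V^{\oplus m}]^G$ is F--pure if and only if a Sylow $p$--subgroup permutes a basis
of $V$. Also, neither condition in Theorem~\ref{T:small} is affected by extending
the ground field, by \cite{Fedder} and the Noether--Deuring theorem respectively.
So the theorem holds over every field of characteristic $p$. Likewise
Theorem~\ref{T:sp} below holds over every field containing the matrix entries.
\end{rem}

\section{Irreducible reflection groups}\label{S:list}

We collect here the results we need from \cite{KM} and \cite{Broer}. By the work of
Kantor, Wagner, Zalesski\u{\i} and Sere\v{z}kin, see \cite{KM}, an irreducible
reflection group with $n\ge3$ is one of the following:
\begin{enumerate}
\item a monomial group $G(m,l,n)$, with $m\ge2$ prime to $p$;
\item a classical group on its natural module, that is, $Sp_n(\F_q)$ or a group
between $SL_n$ and $GL_n$, between $SU_n$ and $GU_n$, or between $\Omega_n$ and $O_n$;
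\item a symmetric group on the nontrivial composition factor of its natural
permutation module;
\item the reduction $W_p(G_i)$ of one of the Shephard--Todd groups
$G_{23},\dots,G_{37}$, or $3.A_7\times2$ with $p=5$, or $4.L_3(4).2$ with $p=3$.
\end{enumerate}
For $p=2$, the only groups in (4) which are not classical are $3.A_6$ and
$W_2(G_{34})=3.U_4(3).2_2$. Our unitary groups $SU_n(q)\le GU_n(q)$ have entries in
$\F_{q^2}$.

\begin{thm}[Kemper--Malle; see also {\cite[\S2]{Broer}}]\label{T:KM}
An irreducible reflection group $G$ has a polynomial ring of invariants unless it
is one of the following:
\begin{enumerate}
\item[(a)] $Sp_n(\F_q)$ with $n\ge4$;
\item[(b)] $SU_n(q)\le G\le GU_n(q)$ with $n\ge3$, other than $GU_3(q)$;
\item[(c)] for $q$ odd and $n\ge3$, a subgroup of index at most two in an orthogonal
group, other than $O_3(\F_q)$, one subgroup of index two in $O_3(\F_q)$, and
$O_4^-(\F_q)$; for $q$ even, $O_n^\pm(\F_q)$ with $n\ge4$, other than $O_4^-(\F_q)$;
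\item[(d)] $S_{n+2}$, where $n\ge3$ and $p$ divides $n+2$;
\item[(e)] $W_3(G_{30})$, $W_3(G_{31})$, $W_5(G_{32})$, $W_3(G_{36})$, $W_3(G_{37})$
or $W_5(G_{37})$;
\item[(f)] $W_2(G_{34})$.
\end{enumerate}
In these cases the ring of invariants is not polynomial.
\end{thm}

Broer shows, with the aid of Magma, that each group in (e) has a pointwise
stabilizer of order $p$, \cite[\S3.2]{Broer}. The Jordan blocks of its generator have
respective sizes
\begin{equation}\label{E:jordan}
(2,2),\quad(2,2),\quad(4),\quad(3,2,2),\quad(3,2,2,1),\quad(4,4).
\end{equation}

\section{Rings of invariants of the classical groups}

The symplectic part of the next theorem can also be obtained by combining
Lemma~\ref{L:stab} with Singh's result for $Sp_4(\F_q)$. We give a direct argument
which covers the unitary groups as well. For $q=p$, the symplectic stabilizer
below is the group of order $p^3$ considered in \cite[\S5]{HS}.

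\begin{thm}\label{T:sp}
Let $n\ge4$ and let $q$ be any power of $p$. If $G=Sp_n(\F_q)$, or if
$SU_n(q)\le G\le GU_n(q)$, then $R^G$ is not F--pure.
\end{thm}

\begin{proof}
Let $L$ be a totally isotropic plane defined over the finite field, and
$H=G_{L^\perp}$. In suitable coordinates $H$ consists of the maps $x\mapsto x+Sy$,
where $x=(x_1,x_2)$, $y=(y_1,y_2)$, and $S$ is a symmetric matrix over $\F_q$,
respectively a skew--Hermitian matrix over $\F_{q^2}$. The $y_i$ are fixed, as are the
other $n-4$ variables, which we may discard. Put $d=2$ in the symplectic case and
$d=3$ in the unitary case, so that $|H|=q^{d+1}$. The product $N_i$ over the orbit
of $x_i$ is monic of degree $q^d$ in $x_i$, and is a $K[y]$--linear combination of
the powers $x_i^{q^j}$. A further invariant is
$$
\xi=x_1^qy_1+x_2^qy_2\mp(x_1y_1^q+x_2y_2^q),
$$
with the minus sign in the symplectic case.

Set $m=q^{d-1}$. The invariant $\eta=\xi^m-y_1^mN_1-y_2^mN_2$ is a $K[y]$--linear
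combination of the $x_i^{q^j}$ with $j<d$. There are $b_j\in K(y)$ for which
$$
\eta-\sum_{j=0}^{d-2}b_j\xi^{q^j}=g(x_1)+cx_2,
$$
where $c\in K(y)$ and $g$ is an additive polynomial over $K(y)$ of degree less than
$q^d$. Some element of $H$ fixes $x_1$ and moves $x_2$, so $c=0$. Since the orbit of
$x_1$ has $q^d$ elements, $g=0$ as well. The coefficients of $x_i$ and $x_i^m$ in
$\eta$ are then $\mp b_0y_i^q$ and $b_{d-2}y_i^{m/q}$, for both $i=1$ and $i=2$. So the
$b_j$ are polynomials, and we obtain the equation
$$
F=\xi^m-\sum_{j=0}^{d-2}b_j\xi^{q^j}-y_1^mN_1-y_2^mN_2=0.
$$
Its singular locus lies in $y_1=y_2=\xi=0$, and the degrees of $y_1,y_2,N_1,N_2$ have
product $m|H|$. By Lemma~\ref{L:hyp}, $F$ defines $R^H$. As
$\deg b_0=(m-1)(q+1)\ge2p-1$, we have $F\in(y_1^p,y_2^p,\xi^p)$. Fedder's criterion
and Lemma~\ref{L:stab} finish the proof.
\end{proof}

\begin{cor}
For $G=Sp_n(\F_q)$, the F--pure locus of $R^G$ is its regular locus.
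\end{cor}

\begin{proof}
Both loci are open, so we consider closed points. We have $G_v=G_U$, where $U$ is
the smallest $\F_q$--rational subspace containing $v$. If $U^\perp$ contains a
rational totally isotropic plane $L$, then $G_{L^\perp}$ is a pointwise stabilizer
in $G_v$, so $R^{G_v}$ is not F--pure. Otherwise $U^\perp$ is zero, a line, or a
hyperbolic plane. Then $G_v$ is trivial, a group of transvections with a common
axis and centre, or $SL_2(\F_q)$, and its invariants are polynomial.
\end{proof}

\begin{lem}\label{L:su3}
If $SU_3(q)\le G<GU_3(q)$, then $R^G$ is not F--pure.
\end{lem}

\begin{proof}
Let $k=[G:SU_3(q)]$ and $e=(q+1)/k\ge2$. As in \cite[\S2]{Broer}, the stabilizer $H$
of an isotropic vector has order $kq^3$, and consists of the maps
$$
(x,y,z)\mapsto(x,\ ax+by,\ cx-ba^qy+z)
$$
with $a,b,c\in\F_{q^2}$, $b^k=1$ and $c+c^q+a^{q+1}=0$. It fixes $x$,
$\xi=xz^q+y^{q+1}+x^qz$, $u=(y^{q^2}-x^{q^2-1}y)^k$, and the orbit product $N$ of $z$,
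which has degree $q^3$. The invariant $\xi(\xi^{q-1}-x^{q^2-1})^{q+1}-u^e$ vanishes
for $z=0$, and so is divisible by $N$. Comparing leading terms in $z$ gives
$$
F=\xi(\xi^{q-1}-x^{q^2-1})^{q+1}-u^e-x^{q^2}N=0.
$$
The singular locus lies in $x=u=\xi=0$, so Lemma~\ref{L:hyp}, with the parameters
$x,u,N$, shows that $F$ defines $R^H$. Now $F\equiv-u^e \pmod{(x^p,\xi^p)}$ and
$e(p-1)\ge p$, so $R^H$ is not F--pure.
\end{proof}

\begin{lem}\label{L:orth}
Let $G$ be an orthogonal group over $\F_q$ or, if $q$ is odd, a subgroup of index two
in one. Then $R^G$ is not F--pure in each of the following cases: the Witt index
is at least three; the Witt index is two and $q\ge3$; the Witt index is one, $q\ge5$
is odd, and $G$ is a reflection group listed in Theorem~\ref{T:KM}.
\end{lem}

\begin{proof}
Let $L$ be a rational totally singular subspace of dimension $k\ge2$. Then
$H=G_{L^\perp}$ consists of the maps $x\mapsto x+Sy$ with $S$ an alternating
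$k\times k$ matrix over $\F_q$, and so contains no pseudo--reflections. If $R^G$ is
F--pure, then $H$ permutes a basis, by Lemma~\ref{L:stab} and Theorem~\ref{T:small}.
Since $(h-1)(h'-1)=0$ for all $h,h'\in H$, the orbits have size at most two. There
are $k$ nontrivial orbits, as $V^H$ has codimension $k$. Since $H$ contains no
transposition, $q^{k(k-1)/2}=|H|\le2^{k-1}$, which forces $k=q=2$.

In the last case $n\le4$, and $G$ has a pointwise stabilizer of order $q$ without
pseudo--reflections, \cite[\S3.1]{Broer}. A group of odd order $q\ge5$ cannot act
faithfully by permuting at most four vectors.
\end{proof}

\section{Rings of invariants of the symmetric group}

In this section $d\ge5$ is a multiple of $p$. The group $G=S_d$ acts on the quotient
$V$ of the hyperplane $\sum x_i=0$ in $K^d$ by the line of constant vectors. Put
$A=R^G$, and write $d=rm$, where $r$ is a power of $p$ and $m$ is prime to $p$.

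\begin{lem}\label{L:sym1}
If $r\ge5$, then $A$ is not F--pure.
\end{lem}

\begin{proof}
Let $v$ have as its coordinates the elements of $\F_r$, each repeated $m$ times. Then
$G_v=W\rtimes E$, where $W=(S_m)^r$ and $E=(\F_r,+)$. An element $g\in G_v$ outside $W$
has all its cycle lengths divisible by $p$, so $g-1$ has rank at least $d-d/p-2\ge2$
on $V$. Thus $W$ is the reflection subgroup of $G_v$. As $V$ is self--dual and
$p\nmid m$, the linear forms in $R^W$ make up the module $M$ of functions $E\to K$ with
sum zero, modulo constants. If $A$ is F--pure, then $E$ permutes a basis of $M$, by
Lemmas~\ref{L:stab} and~\ref{L:lift} and Corollary~\ref{C:perm}.

Let $g$ be a nontrivial element of $E$. The functions $f$ with $(g-1)f$ constant are
spanned by the $g$--invariant functions and one homomorphism $E\to\F_p$. All of these
have sum zero, so $\dim M^g=r/p$. If $g$ fixes $s$ basis elements, we get
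$s+(r-2-s)/p=r/p$, that is, $s=2/(p-1)$. By Burnside's lemma $r$ divides
$(r-2)+(r-1)s$, and so $r$ divides $s+2\le4$, a contradiction.
\end{proof}

Suppose now that $r\le4$. The invariants of $S_d$ on the hyperplane are generated by
the elementary symmetric functions $e_2,\dots,e_d$, these being parameters whose
degrees have product $d!$. So they form the coordinate ring $B$ of the space of monic
polynomials $f(X)$ of degree $d$ with no $X^{d-1}$ term, and $A$ is the subring of $B$
fixed by all translations $X\mapsto X+t$. Expanding $f$ in its approximate $m\,$th root,
as in \cite{AM}, we write uniquely
$$
f=g^m+\sum_{j=1}^{m-1}h_jg^{j-1},\qquad g\text{ monic of degree }r,\quad\deg h_j<r.
$$
The polynomial $g$ has no $X^{r-1}$ term. Its remaining coefficients and those of the
$h_j$ are related to the coefficients of $f$ by a triangular change of variables, and
so generate $B$ freely. We have $g=g_0+c$, where $g_0$ is the additive polynomial
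$$
X^2,\qquad X^3+\beta X,\qquad X^4+bX^2+\beta X
$$
for $r=2,3,4$ respectively. Translation by $t$ fixes the coefficients of $g_0$, adds
$g_0(t)$ to $c$, and replaces $h_j(X)$ by $h_j(X+t)$.

\begin{lem}\label{L:sym2}
If $r\le4$ and $m\ge3$, then $A$ is not F--pure.
\end{lem}

\begin{proof}
Suppose $\phi$ is a splitting of $A$. First let $r=2$, and write $h_j=a_jX+v_j$. The
elements $a_j$, $N_j=v_j^2+ca_j^2$ and $\xi=a_1v_2+a_2v_1$ lie in $A$, and
$\xi^2=a_1^2N_2+a_2^2N_1$. So $\xi=a_1\phi(N_2)+a_2\phi(N_1)$, which gives
$\phi(N_2)=v_2+a_2w$ for some $w\in B$. The derivation
$\partial=\sum a_j\,\partial/\partial v_j$ kills $A$, but it sends this element to
$a_2(1+\partial w)\ne0$.

\medskip

Now let $r$ be $3$ or $4$, and consider the polynomial ring $C=B/cB$. Write
$h_j=\alpha_jX^{r-1}+\alpha_j'X^{r-2}+\dotsb$ and $\tau_j=-\alpha_j'/\alpha_j$. Translation by
$t$ fixes $\alpha_j$ and adds $t$ to $\tau_j$. Hence $B[1/\alpha_j]$ is the polynomial
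ring $A[1/\alpha_j][\tau_j]$, and $c_j=c-g_0(\tau_j)$ is invariant. It follows that
$$
C[1/\alpha_j]=A[1/\alpha_j][\tau_j]/(g_0(\tau_j)+c_j).
$$
Since $g_0'=\beta$, the field $\Frac C$ is separable over $\Frac A$, and the dual of
$C[1/\alpha_j]$ under the trace form is $\beta^{-1}C[1/\alpha_j]$. The extension of $\phi$
to $\Frac C$ preserves this dual, because $\Tr(s\phi(u))=\phi(\Tr(s^pu))$. Using $j=1$
and $j=2$, we see that it preserves $\beta^{-1}C$. So there is an $F\in C$ with
$$
\beta\phi(u/\beta)=\Phi_C(Fu)\quad\text{for all }u\in C.
$$
Let $C_0$ be the polynomial ring on the coefficients of $g_0$, let $\pi$ be the product
of all the coefficients of the $h_j$, and let $\lambda\in C_0$ be the coefficient of
$\pi^{p-1}$ in $F$. Taking $u=\beta$ and then setting all $h_j=0$, we find
\begin{equation}\label{E:lambda}
\Phi_{C_0}(\lambda\beta)=\beta.
\end{equation}

Let $E$ be the group of roots of $g_0$, and $L_0=(\Frac C_0)(E)$. Then $E$ acts on
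$L_0\otimes_{C_0}C$ over $L_0$ by translating the $h_j$. This action fixes $A$, so it
commutes with the extension of $\phi$. It is unipotent on the coefficients of the
$h_j$, and $L_0$ is separable over $\Frac C_0$, so it preserves the volume form and
commutes with $\Phi_C$. Hence $E$ fixes $F$. It also fixes the component $F'$ of $F$
which has degree $r(p-1)$ in each $h_j$.

The values $h_j(t)$, for $t\in E$, are coordinates over $L_0$ which are permuted by $E$.
The only fixed monomial in them with the multidegree of $F'$ is
$\mu=\prod_{j,t}h_j(t)^{p-1}$, and all other orbits have size divisible by $p$. So the
coefficient $\kappa$ of $\mu$ in $F'$ is the value of $F'$ when every $h_j$ is the
constant $1$. In particular $\kappa\in C_0$. Modulo the $p\,$th powers of the
coordinates, the other monomials vanish, and $\mu\equiv\Delta^{(m-1)(p-1)}\pi^{p-1}$, where
$\Delta$ is the Vandermonde determinant of $E$. Thus $\lambda=\kappa\Delta^{(m-1)(p-1)}$.
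Since $\Delta^2=\pm\beta^r$ and $m\ge3$, the element $\lambda$ is divisible by
$\beta^{r(p-1)}$, and so by $\beta^{2p-1}$. The left side of \eqref{E:lambda} is then
divisible by $\beta^2$, a contradiction.
\end{proof}

\begin{thm}\label{T:sym}
The ring $A$ is F--pure if and only if $d=6$ and $p=3$.
\end{thm}

\begin{proof}
The two lemmas cover all other cases. For $d=6$ and $p=3$, write
$f=(X^3+\beta X+c)^2+\alpha X^2+uX+w$. The elements
$$
\beta,\quad\alpha,\quad D=u^2-\alpha w,\quad z=u^3+\beta\alpha^2u+\alpha^3c
$$
are invariants of degrees $2,4,10,15$. Both $z^2$ and $D(D+\beta\alpha^2)^2$ are congruent
to $u^6+2\beta\alpha^2u^4$ modulo $\alpha^3$. So there is an invariant $\rho$ of degree $18$
with
$$
F=z^2-D(D+\beta\alpha^2)^2-\alpha^3\rho=0.
$$
If $\beta=\alpha=D=0$, then $u=0$ and $\rho=w^3$. If $\rho$ vanishes too, all roots of $f$
are equal. Hence $\beta,\alpha,D,\rho$ are parameters, and their degrees have product
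$2\cdot6!$. The singular locus of $F$ lies in $\alpha=z=D=0$, so $F$ defines $A$ by
Lemma~\ref{L:hyp}. Modulo the cubes of the variables,
$F^2\equiv2\beta\alpha^2D^2z^2\ne0$, and so $A$ is F--pure.
\end{proof}

\section{Two F--pure rings in characteristic two}

We shall prove F--purity for two more groups without computing their rings of
invariants. The method is a case of K.~Schwede's F--adjunction, \cite{Schwede}.

Let $p=2$, let $G$ be generated by transvections, and put $A=R^G$. Let $\delta$ be the
degree of the Dedekind different of $R$ over $A$. Each reflecting hyperplane makes a
positive contribution to $\delta$, namely the degree of the different of its pointwise
stabilizer, and this is $1$ when the stabilizer has order two. If the invariants form
a polynomial ring, the degrees of the generators add up to $n+\delta$, see
\cite{Benson, Broer}.

Suppose $U$ is a subspace for which $R^{G_U}=T/(F)$, where $T$ is a polynomial ring on
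$\xi,y_1,\dots,y_k,N_1,\dots,N_k$ and possibly further variables, and
\begin{equation}\label{E:model}
F=\xi^2+y_1\dotsm y_k\,\xi+y_1^2N_1+\dots+y_k^2N_k.
\end{equation}
Suppose also that $\fq=(\xi,y_1,\dots,y_k)$ is the kernel of the restriction
$R^{G_U}\to K[U]$, and call the image $Z$. Let $\Gamma$ be the group induced on $U$ by its
setwise stabilizer, let $D=Z^\Gamma$, and let $B\subseteq D$ be the image of $A$.

\begin{lem}\label{L:adj}
Assume that $D$ is a polynomial ring on generators whose degrees add up to $\sigma$.
There are a $p^{-1}$--linear map $\Phi$ on $A$ and a nonzero form $\gamma\in D$ of degree
$\sigma-n-\delta$ such that $\Phi$ induces the map $\Phi_D(\gamma\cdot{})$ on $B$. If
$\sigma\le n+\delta$, then $A$ is F--pure.
\end{lem}

\begin{proof}
As $G$ has no nontrivial homomorphism to $K^*$, the ring $A$ is factorial. Its canonical
module is therefore free, and duality for $A\subseteq R$ places the generator in degree
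$n+\delta$. Hence the $p^{-1}$--linear maps on $A$ are the maps $\Phi(a\cdot{})$, for a single
map $\Phi$ which takes degree $i$ to degree $(i-n-\delta)/2$.

Since $A\to R^{G_U}$ is \'etale at $\fq$, the extension of $\Phi$ to the local ring at $\fq$ is
again a generator. So it equals $\Phi_T(Fu\cdot{})$ for a unit $u$. We have
$F\equiv y_1\dotsm y_k\xi$ modulo the squares of the generators of $\fq$. Therefore this
map preserves $\fq$ and is nonzero on the residue field. By uniqueness of extensions along
the separable residue field extension, $\Phi$ induces a nonzero map $\phi$ on $B$.

The decomposition group of the prime of $U$ is the setwise stabilizer of $U$. So $\Frac D$
is purely inseparable over $\Frac B$. It is also separable, and thus $D$ is the
normalization of $B$. Let $\mathfrak c$ be the conductor, and take $c\in\mathfrak c$ and
$s\in D$. The equation $s\phi(c)=\phi(s^2c)$ shows that $\phi(\mathfrak c)\subseteq\mathfrak c$.
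Then $c\phi(s)=\phi(c^2s)$ shows that $\phi(s)\mathfrak c\subseteq\mathfrak c$, so
$\phi(s)\in D$. Hence $\phi=\Phi_D(\gamma\cdot{})$ for some $\gamma\ne0$, whose degree is as
stated because $\Phi_D$ takes degree $i$ to degree $(i-\sigma)/2$.

If $\sigma\le n+\delta$, then $\gamma$ is a constant. An iterate of $\phi$ now sends a suitable
multiple of any nonzero form in $\mathfrak c$ to $1$. This multiple lies in $B$, so the image
of $\Phi$ is not contained in the homogeneous maximal ideal, and $A$ is F--pure.
\end{proof}

\begin{thm}\label{T:two}
The rings of invariants of $O_6^-(\F_2)$ and $W_2(G_{34})$ are F--pure.
\end{thm}

\begin{proof}
First let $G=O_6^-(\F_2)$, of order $51840$. The quadratic form $Q$ has $27$ nonzero singular
vectors, $36$ nonsingular vectors, and $45$ totally singular planes. In particular
$\delta=36$. Let $L$ be one of these planes and $U=L^\perp$. The group $G_U$ is generated by
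$(x_1,x_2)\mapsto(x_1+y_2,x_2+y_1)$, with $y_1,y_2,w_1,w_2$ fixed. The invariants
$$
\xi=x_1y_1+x_2y_2,\quad N_1=x_1^2+y_2x_1,\quad N_2=x_2^2+y_1x_2
$$
satisfy \eqref{E:model}, and this equation defines $R^{G_U}$ by Lemma~\ref{L:hyp}. Here
$Z=K[x_1^2,x_2^2,w_1,w_2]$, and $|\Gamma|=51840/90=576$ by Witt's theorem.

Let $\langle\ ,\ \rangle$ be the polar form of $Q$, and put $Q'(v)=\langle v,v^{(2)}\rangle$, where
$v^{(2)}$ is obtained by squaring coordinates. Let $c_{16}$ and $c_{24}$ be the elementary
symmetric functions of degrees $16$ and $24$ in the $27$ forms $\langle s,\cdot\rangle$ with $s$
singular. On $U$, the invariants $Q$ and $Q'$ become $w_1^2+w_1w_2+w_2^2$ and
$w_1w_2(w_1+w_2)$, whose common zero set is $L$. On $L$, three of the $27$ forms vanish, and
each nonzero rational form occurs eight times. So $c_{16}$ and $c_{24}$ become the eighth
powers of the two Dickson invariants of $L$. Thus $Q,Q',c_{16},c_{24}$ are parameters for
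$K[U]$. The product of their degrees is $4\cdot576=[K(U):\Frac D]$, and consequently
$$
B=D=K[Q,Q',c_{16},c_{24}].
$$
In Lemma~\ref{L:adj}, $\gamma$ has degree $45-42=3$, so it is a scalar multiple of $Q'$. Hence
$\Phi(Qc_{16}c_{24})$ is a nonzero constant, and $A$ is F--pure.

\medskip

Next let $G=W_2(G_{34})$. Let $\omega$ denote a primitive cube root of unity. The hexacode is
the Hermitian self--dual code in $\F_4^6$ spanned by the rows of
$$
(\lambda_{ji})=\begin{pmatrix}1&0&0&1&\omega&\omega\\0&1&0&\omega&1&\omega\\
0&0&1&\omega&\omega&1\end{pmatrix}.
$$
It has minimum weight four and monomial automorphism group $3.A_6$. Its preimage $\Lambda$ in
$\Z[\omega]^6$ is the Coxeter--Todd lattice, which is unimodular for half the standard
Hermitian form. The automorphism group of $\Lambda$ is $G_{34}$, generated by the $126$
reflections in the $756$ minimal vectors, see \cite{CS}. We have $G=G_{34}/\{\pm1\}$ and
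$V=(\Lambda/2\Lambda)\otimes_{\F_4}K$. By the parallelogram law, minimal vectors which are
congruent modulo $2\Lambda$ agree up to sign. So the $126$ reflections have distinct
hyperplanes in $V$, and $\delta\ge126$.

Let $C\subseteq K^6$ be the span of the hexacode, and let $U\cong K^6/C$ be the subspace of $V$
spanned by $2\Z[\omega]^6$. The setwise stabilizer of $U$ consists of the monomial
automorphisms of $\Lambda$. Hence $\Gamma=3.A_6$, and $G_U$ is the group of sign changes modulo
$\pm1$, of order $32$. We may identify $V$ with the space of pairs
$(y,x)\in C\times(K^6/C)$, the $i\,$th sign change acting by $x_i\mapsto x_i+y_i$. The
functions $y_1,y_2,y_3$ are coordinates on $C$. On $C\times K^6$ put
$$
u_i=x_i^2+y_ix_i\quad(1\le i\le6),\qquad v_j=\omega\sum_i\lambda_{ji}u_i\quad(1\le j\le3).
$$
These are fixed by the sign changes. The trilinear form $\sum a_ib_ic_i$ on $C$ is
alternating by self--duality, and evaluation on the rows above shows that it is $\omega^2$
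times the determinant. Let $\{j,k,l\}=\{1,2,3\}$. Translating $x$ by $t\in C$ adds
$t_i^2+y_it_i$ to $u_i$, and so adds $y_kt_l+y_lt_k$ to $v_j$. It therefore fixes
$$
\xi=y_1v_1+y_2v_2+y_3v_3\quad\text{and}\quad N_j=v_j^2+y_ky_lv_j+y_k^2u_l+y_l^2u_k.
$$
These are thus elements of $R^{G_U}$, and expanding $\sum y_j^2N_j$ shows that they satisfy
\eqref{E:model}. On $U$, where $y=0$, the $N_j$ are the fourth powers of a basis of linear
forms. So the $y_j$ and $N_j$ are parameters whose degrees have product $2\cdot32$, and
Lemma~\ref{L:hyp} applies. It follows that $Z$ is the ring of fourth powers in $K[U]$, and
$D$ is the ring of fourth powers in $K[U]^\Gamma$.

The group $\Gamma$ is irreducible on $U$ and is generated by its $45$ involutions, which are
transvections. By Theorem~\ref{T:KM}, $K[U]^\Gamma$ is a polynomial ring. Any three of the
six coordinate vectors are independent in $U$, and $\Gamma$ permutes the lines they span as
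$A_6$. The reflecting planes are the $15$ planes spanned by two of these vectors. Each has
as its pointwise stabilizer a four--group of transvections with distinct centres, whose
invariants have degrees $1,2,2$. So the different of $\Gamma$ has degree $30$, and the degrees
of the generators of $K[U]^\Gamma$ add up to $33$. Hence $\sigma=132=6+126\le n+\delta$, and $A$
is F--pure by Lemma~\ref{L:adj}.
\end{proof}

\section{Rings of invariants of completely reducible groups}

\begin{thm}\label{T:refl}
Let $G$ be an irreducible reflection group. Then $R^G$ is F--pure if and only if it is a
polynomial ring, or $(G,n,p)$ is one of
$$
(S_6,\,4,\,3),\qquad(O_6^-(\F_2),\,6,\,2),\qquad(W_2(G_{34}),\,6,\,2).
$$
\end{thm}

\begin{proof}
We go through Theorem~\ref{T:KM}. Cases (a) and (b) are settled by Theorem~\ref{T:sp} and
Lemma~\ref{L:su3}, case (d) by Theorem~\ref{T:sym}, and case (f) by Theorem~\ref{T:two}. In
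case (e), none of the Jordan types \eqref{E:jordan} is that of a pseudo--reflection or of a
permutation matrix. So Lemma~\ref{L:stab} and Theorem~\ref{T:small} rule out F--purity.

In case (c), Lemma~\ref{L:orth} leaves only Witt index two with $q=2$, and Witt index one
with $q=3$. The group $O_4^+(\F_2)$ is not generated by pseudo--reflections, and
$O_6^-(\F_2)$ is covered by Theorem~\ref{T:two}. The group $O_3(\F_3)$ consists of the signed
permutation matrices, and its irreducible reflection subgroups have polynomial invariants.
The two reflection subgroups of index two in $O_4^-(\F_3)$ are conjugate in $GL(V)$ to the
group $S_6$ of Theorem~\ref{T:sym}.
\end{proof}

To pass to arbitrary completely reducible groups, we need the normalizers of the
reflection groups.

\begin{lem}\label{L:norm}
Let $W$ be an irreducible reflection group, with normalizer $N$ in $GL(V)$. If $p$ divides
$[N:K^*W]$, then $p=2$ and $W=G(3,3,3)$, or $p=3$ and $W$ is $G(4,2,2)$ or $G(2,2,4)$.
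\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n=2$ we use Dickson's list of finite subgroups of
$PGL_2(K)$. The image of $W$ is self--normalizing if $p=2$. If $p$ is odd, it has index at most
two in its normalizer unless it is a four--group, whose normalizer is $S_4$. In that case
$p=3$, and all three involutions must be images of reflections, so $W=G(4,2,2)$. For $n\ge3$
we follow the list at the start of Section~\ref{S:list}.

(1) Let $W=G(m,l,n)$, with diagonal subgroup $D$. A $p$--element of $N$ which normalizes $D$ is
monomial. It then lies in $W$, because $W$ contains the permutation matrices and finite
diagonal groups have order prime to $p$. Otherwise some conjugate $D'$ of $D$ has as its image
in $S_n$ a nontrivial abelian normal subgroup of order prime to $p$. So $n=3$ and $p\ne3$, or
$n=4$ and $p\ne2$. The relation $[[D,D'],D']=1$ now forces $W=G(3,3,3)$ or $W=G(2,2,4)$. In these
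cases $N$ normalizes the extraspecial subgroup $3^{1+2}$ or $2^{1+4}$ of $W$, and $N/K^*W$ is
$A_4$ or $S_3$ respectively.

(2) The normalizer of a classical group lies in the product of $K^*$ with the finite general
linear or similitude group, and $W$ has index prime to $p$ in that finite group.

(3) An automorphism of a symmetric group which preserves the transpositions is inner, so
$N=K^*W$.

(4) The groups $G_{25},G_{26},G_{28},G_{29},G_{31}$ have a characteristic irreducible subgroup
$3^{1+2}$, $2^{1+4}$ or $4\circ2^{1+4}$. Its projective normalizer is $3^2.SL_2(\F_3)$,
$2^4.O_4^+(\F_2)$ or $2^4.S_6$. The image of $W$ has index at most two there, except for
$G_{29}$, where it is the self--normalizing subgroup $2^4.S_5$. Since $p$ is odd, these groups
are excluded. Each remaining group has a perfect irreducible characteristic subgroup $L$
whose central quotient is one of
$$
A_5,\ A_5\times A_5,\ A_6,\ A_7,\ L_2(7),\ U_4(2),\ U_4(3),\ Sp_6(2),\ \Omega_8^+(2),\ L_3(4).
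$$
The group $N/K^*L$ embeds in the group of outer automorphisms of $L$ which centralize its
centre and preserve $V$. We use the following data from \cite{Atlas}. The outer automorphism
groups of the groups displayed are $2$--groups, except for the last two. For those, outer
automorphisms of order three do not lift to the covers $2.\Omega_8^+(2)$ and $4.L_3(4)$. This
settles odd $p$. For $p=2$, the group $L$ is $3.A_6$ or $3.U_4(3)$, and in either case just one
nontrivial outer automorphism centralizes the centre. For $3.A_6$ it interchanges the two
classes of elements of order five and does not preserve $V$. For $3.U_4(3)$ it is already
induced by $W$.
\end{proof}

\begin{lem}\label{L:equi}
Let $W$ be an irreducible reflection group which is normal in a finite group $G\le GL(V)$, and
suppose $R^W$ is F--pure. Then $R^W$ has a splitting commuting with $G$ if and only if either
$p\nmid[G:W]$, or $p=2$, $W=G(3,3,3)$ and $4\nmid[G:W]$.
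\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$--subgroup of $G$. If $P\le W$ there is nothing to prove, so we consider
the three cases of Lemma~\ref{L:norm}.

For $W=G(4,2,2)$ we have $R^W=K[x^4+y^4,x^2y^2]$. The $3$--group $P$ acts nontrivially on the
two dimensional component of degree four, so Corollary~\ref{C:perm} excludes a splitting. For
$W=G(2,2,4)$, the normalizer is $K^*O_4^+(\F_3)$, and $WP$ has index two in $O_4^+(\F_3)$. The
ring $R^{WP}$ is not F--pure by Lemma~\ref{L:orth}, and again there is no such splitting.

For $W=G(3,3,3)$, the normalizer is $K^*GU_3(2)$, and $GU_3(2)/W\cong A_4$. If $4$ divides
$[G:W]$, then $WP=SU_3(2)$, whose invariants are not F--pure by Lemma~\ref{L:su3}. Otherwise we
may assume, after conjugation, that $WP$ is generated by $W$ and the matrix
$\tau=(\omega^{ij})_{0\le i,j\le2}$. We have $R^W=K[s,e,f]$, where $s=x^3+y^3+z^3$, $e=xyz$ and
$f=x^3y^3+y^3z^3+z^3x^3$, and
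$$
\tau s=s,\qquad\tau e=e+s,\qquad\tau f=f+s^2+se+e^2.
$$
This substitution is an involution with Jacobian $1$, so it commutes with the map
$\Phi_{R^W}(f\,\tau(f)\cdot{})$. That map sends $1$ to $1$.
\end{proof}

We can now prove our main result. Let $W$ be the subgroup generated by the
pseudo--reflections of $G$, and suppose that $V$ is a completely reducible $W$--module. This
holds if $W=1$, and by Clifford's theorem it holds whenever $G$ is completely reducible. Write
$V=V_0\oplus V_1\oplus\dots\oplus V_k$, where $V_0=V^W$ and the other summands are nontrivial
irreducible $W$--modules. Let $W_i$ be the image of $W$ in $GL(V_i)$, and let $G_i$ be the image
of the setwise stabilizer of $V_i$ in $G$.

\begin{thm}\label{T:main}
With this notation, $R^G$ is F--pure if and only if all of the following hold:
\begin{enumerate}
\item a Sylow $p$--subgroup of $G$ permutes a basis of $V_0$;
\item for each $i\ge1$, either $K[V_i]^{W_i}$ is a polynomial ring, or $W_i$ is one of the three
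groups of Theorem~\ref{T:refl};
\item for each $i\ge1$, either $p\nmid[G_i:W_i]$, or $p=2$, $W_i=G(3,3,3)$ and $4\nmid[G_i:W_i]$.
\end{enumerate}
\end{thm}

\begin{proof}
Each pseudo--reflection acts nontrivially on exactly one summand. So
$W=W_1\times\dots\times W_k$, the modules $V_1,\dots,V_k$ are pairwise nonisomorphic, and $G$
permutes them. Moreover $R^W$ is the tensor product of the rings $A_i=K[V_i]^{W_i}$ for
$0\le i\le k$.

We claim that $R^W$ has a splitting commuting with $G$ if and only if each $A_i$ has one
commuting with $G_i$. Given the former, restrict it to $A_i$ and compose with the retraction
$R^W\to A_i$ which kills the elements of positive degree in the other factors. Given the
latter, choose a splitting for one index in each $G$--orbit, transport it to the other indices
by $G$, and take the tensor product. This proves the claim.

For $A_0=K[V_0]$, such a splitting exists exactly when (1) holds, by Corollary~\ref{C:perm} and
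the proof of Theorem~\ref{T:small}. For $i\ge1$, it exists exactly when (2) and (3) hold, by
Theorem~\ref{T:refl} and Lemma~\ref{L:equi}. The theorem now follows from Lemma~\ref{L:lift}.
\end{proof}

\begin{rem}
We have no classification when $W$ is not completely reducible, although Lemmas~\ref{L:stab}
and~\ref{L:lift} and Corollary~\ref{C:perm} give necessary conditions for every $G$. Both
behaviours occur already for elementary abelian $2$--groups generated by transvections with
singular hypersurface invariants. The symplectic stabilizer in Theorem~\ref{T:sp} with $q=2$
has invariants which are not F--pure. The stabilizer of order $32$ in Theorem~\ref{T:two} has
invariants which are F--pure.
\end{rem}

\end{document}
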